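\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}

\title{Optimal rates for empirical dual optimization\\ in optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dual upper bounds for optimal stopping problems that are computed from
$n$ simulated paths and a $K$-dimensional space of continuous martingales. We
construct a convex, nonnested algorithm and prove an oracle inequality for its
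bias and variance with a remainder of order $K/n$. The inequality has no
logarithmic factor and needs no boundedness, higher moment or entropy condition
on the martingales. For rewards bounded by $B$, the algorithm competes with every
martingale of the class whose dual variance is at most $v$ at the rate
$\sqrt{vK/n}+BK/n$. No algorithm has a better rate. We also give a
high-probability version that adapts to $v$. The main tool is a leave-one-out
inequality for arbitrary nonnegative convex functions.
\end{abstract}

\section{Introduction}
Let $(\Omega,\mathcal F,(\mathcal F_t),\P)$ satisfy the usual conditions, with
$\mathcal F_0$ trivial. Let the set $I$ of exercise dates be either $[0,T]$ or a
finite subset of it containing $0$ and $T$. Given an adapted c\`adl\`ag reward
$Z$ such that
\[
\zeta=\sup_{t\in I}|Z_t|\quad\text{satisfies}\quad \E\zeta^2<\infty,
\]
we want to compute $Y^*=\sup_\tau\E[Z_\tau]$, the supremum over stopping times
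with values in $I$. All martingales below start at $0$. For a martingale $M$ put
\[
Z(M)=\sup_{t\in I}(Z_t-M_t),\qquad Y(M)=\E[Z(M)],\qquad V(M)=\Var[Z(M)].
\]
By the duality of Rogers \cite{Ro} and Haugh and Kogan \cite{HK}, $Y(M)\ge Y^*$
for every $M$, and the Doob martingale $M^*$ of the Snell envelope satisfies
$Z(M^*)=Y^*$ almost surely. Thus $Y(M)-Y^*$ is the bias of a Monte Carlo upper
bound based on $M$, and $V(M)$ determines its cost.

One can obtain $M$ from a primal approximation, as in \cite{AB}, or optimize
directly over a class of martingales, as in \cite{DFM}. Minimizing the sample mean
of $Z(M)$ may produce a large variance \cite{SZH}. Belomestny \cite{B} therefore
added a multiple of the sample standard deviation to the objective. His main
result, \cite[Theorem 2.2]{B}, bounds $Y(M_n)-Y^*$ and $\sqrt{V(M_n)}$ for the
minimizer $M_n$ by multiples of $\rho\sqrt{1\vee|\log\rho|}$, where $\rho$ is the
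distance from the class to a martingale with $Z(M)=Y^*$ a.s. It assumes an almost
sure Lipschitz bound on the quadratic variations and a finite entropy integral
$\mathfrak C$, and the multiples contain $\mathfrak C/\sqrt n$. For the unit ball
of a $K$-dimensional space, $\mathfrak C$ is of order $K$, so they stay bounded
only if $n\gtrsim K^2$.

Later work replaced the sample mean by the sample maximum \cite{BHS}, or randomized
the problem \cite{BS,BBS}. In particular, Belomestny, Bender and Schoenmakers
\cite{BBS} randomize the initial value, keep a linear program, and obtain faster
convergence than without randomization. Richer classes of martingales are studied
in \cite{BPS,YW}. On the statistical side, the results of Maurer and Pontil
\cite{MP} on variance penalization give the rate $\sqrt{vK\log n/n}+K\log n/n$ for
uniformly bounded parametric classes. For such classes, assumed star-shaped,
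\cite{BIPZ} gives an excess variance of order $\log n/n$. To our knowledge no
earlier result for the dual problem avoids both the logarithm and all size
conditions on the martingales, and no matching lower bound was known.

This paper makes three contributions. First, we prove an oracle inequality of this
kind for a convex algorithm (Theorem~\ref{main}). The constant in front of $Y(M)$
is one, and $n\gtrsim K$ paths suffice. Second, we prove a high-probability bound
for a variance-penalized criterion over a random sieve (Theorem~\ref{high}).
Third, we show that the rate for the bias is optimal (Theorem~\ref{lower}). Our
bounds contain an additive remainder, whereas those of \cite{B} do not. The
remainder cannot be dropped: Remark~\ref{counter} shows that the remainder-free
statement fails as printed.

Section~\ref{results} describes the algorithms and states the results.
Section~\ref{repr} applies them to stochastic integrals, and Section~\ref{concl}
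lists what remains open. The proofs are in Section~\ref{proofs}, and the quoted
inequalities are in the Appendix. The letters $C$ and $c$ denote positive absolute
constants that may change from line to line.

\section{Main results}\label{results}
\subsection{A stabilized dual algorithm}
Let $M^1,\dots,M^K$ be arbitrary continuous martingales on $[0,T]$. Fix $R>0$ and
put
\[
M(\psi)=\sum_{k=1}^K\psi_kM^k,\qquad \MM=\{M(\psi):|\psi|\le R\}.
\]
No constant below depends on $R$, so $R$ may be arbitrarily large. The data are
independent copies of the path of $(Z,M^1,\dots,M^K)$. For a data-dependent
martingale $M_n$, the quantities $Y(M_n)$ and $V(M_n)$ are computed on a new
independent path.

Fix a scale $a>0$ and a level $\gamma\in[-2a,a]$. Let
$\bar Z_t=(Z_t\wedge a)\vee(-a)$, and define $\bar Z(M)$ like $Z(M)$. Set
\[
D(M)=\sup_{t\in[0,T]}(-M_t),\qquad G_a(M)=\bar Z(M)+2\bigl(D(M)-3a\bigr)_+ .
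\]
Let $M^{[a]}$ be the martingale $M$ stopped when it first hits $-8a$. The $j$th
path gives the nonnegative, convex and Lipschitz function
\begin{equation}\label{fj}
f_j(\psi)=\frac{\bigl(G_a^{(j)}(M(\psi))-\gamma\bigr)_+}{11a},\qquad\psi\in\R^K.
\end{equation}
Consider the least squares objective and its Legendre transform,
\[
\Phi(\psi)=\frac{|\psi|^2}{R^2}+\sum_{j=1}^nf_j(\psi)^2,\qquad
\Leg\Phi(b)=\sup_{\psi}\{\langle b,\psi\rangle-\Phi(\psi)\}.
\]
Taking $\gamma=-2a$ amounts to penalizing the variance, because
$\E(X+2a)^2=(\E X+2a)^2+\Var X$. We do not minimize
$\Phi(\psi)=\sup_b\{\langle b,\psi\rangle-\Leg\Phi(b)\}$ itself. Instead we replace
this supremum by a soft maximum and define
\begin{equation}\label{psihat}
u(\psi)=\log\int_{\R^K}e^{\langle b,\psi\rangle-\Leg\Phi(b)}\,db,\qquad
\hat\psi=\mathop{\rm arg\,min}_{\psi\in\R^K}u(\psi).
\end{equation}
Since $\Phi$ grows at most quadratically, $u$ is finite. As the log-Laplace
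transform of a positive density, it is smooth, strictly convex and coercive. So
$\hat\psi$ is well defined, and it is symmetric in $f_1,\dots,f_n$. In convex
geometry, $\hat\psi$ is the Santal\'o point of $e^{-\Phi}$ \cite{AKM}, and $u$ is a
functional analogue of the universal barrier of \cite{NN}. The algorithm returns
$M(\hat\psi)^{[a]}$. This is a martingale, so it gives a true upper bound for $Y^*$.

\subsection{Convergence}
\begin{thm}\label{main}
Let $a>0$, $\gamma=-2a$ and $M_n=M(\hat\psi)^{[a]}$. For all $n,K\ge1$,
\begin{equation}\label{oracle}
\E\Bigl[Y(M_n)+\frac{V(M_n)}{12a}\Bigr]\le
\inf_{M\in\MM}\Bigl\{Y(M)+\frac{30V(M)}{a}\Bigr\}
+C\Bigl(\frac{aK}{n}+\frac{\E[\zeta^2 1_{\{\zeta>a\}}]}{a}\Bigr).
\end{equation}
\end{thm}

The remainder depends on the martingales only through their number $K$. Two
choices of $a$ give the following consequences.

\begin{cor}\label{rates}
{\rm (i)} If $\zeta\le B$, $v\ge0$ and $a=B\vee\sqrt{nv/K}$, then
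\[
\E[Y(M_n)]\le\inf\{Y(M):M\in\MM,\ V(M)\le v\}
+C\Bigl(\sqrt{\frac{vK}{n}}+\frac{BK}{n}\Bigr).
\]
{\rm (ii)} Let $0<\|\zeta\|_p<\infty$ for some $p\ge2$, and let some $M\in\MM$
satisfy $Z(M)=Y^*$ a.s. With $a=\|\zeta\|_p(n/K)^{1/p}$,
\[
\E[Y(M_n)]-Y^*\le C\|\zeta\|_p(K/n)^{1-1/p}.
\]
\end{cor}

Part (i) is immediate. Part (ii) uses
$\E[\zeta^21_{\{\zeta>a\}}]\le a^{2-p}\|\zeta\|_p^p$.

We turn to a high-probability bound that needs no knowledge of $v$ and allows a
strong variance penalty. Assume $\zeta\le B$. We work with pairs $\xi=(M,\gamma)$
and the variable
\[
Z(\xi)=Z(M)\vee\gamma ,
\]
whose mean and variance we denote by $Y(\xi)$ and $V(\xi)$. Then
$Y(\xi)\ge Y(M)\ge Y^*$, so $Z(\xi)$ also gives an upper bound. It is the dual
variable of the problem with initial reward $Z_0\vee\gamma$. The idea of modifying
the initial reward is used in \cite{BBS}.

Let $n\ge2$, $\delta\in(0,1)$ and
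\[
d=K+\log(n/\delta),\qquad\lambda\ge\sqrt{d/n}.
\]
We use $2n$ paths. The first $n$ define a finite sieve $\Xi$ as follows. Draw
$\lceil e^{18d}\rceil$ independent uniform permutations of these paths. For each
permutation, each $1\le t\le n$ and each
\[
\gamma\in\Gamma=\{kB/n:k\in\mathbb Z,\ -3n^2\le k\le n\},
\]
compute $\hat\psi$ from the first $t$ permuted paths with $a=B\vee|\gamma|$. Put
$\xi=(M(\hat\psi)^{[a]},\gamma)$ into $\Xi$ and set $a_\xi=a$. Add the trivial pair
$(0,B)$, with $a_\xi=B$. On the other $n$ paths, let $V_n(\xi)$ be the unbiased
sample variance of $Z(\xi)$, and let $\xi_n=(M_n,\gamma_n)$ minimize
\begin{equation}\label{crit}
Q_n(\xi)=\frac1n\sum_{j=1}^nZ^{(j)}(\xi)+A\lambda\sqrt{V_n(\xi)}
+A^2\lambda a_\xi\sqrt{d/n}
\end{equation}
over $\Xi$. Here $A$ is the absolute constant of Lemma~\ref{select}. Apart from the
last term, \eqref{crit} is the criterion of \cite{B}.

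\begin{thm}\label{high}
If $\zeta\le B$, then with probability at least $1-\delta$,
\[
Y(\xi_n)+\lambda\sqrt{V(\xi_n)}\le
\inf_{M\in\MM}\bigl\{Y(M)+C\lambda\sqrt{V(M)}\bigr\}+CB\lambda\sqrt{d/n}.
\]
\end{thm}

\textit{Discussion.} The choice $\lambda=\sqrt{d/n}$ gives the rate of
Corollary~\ref{rates}(i), with $d$ in place of $K$, for all $v$ at once. To compare
with \cite{B}, put
\begin{equation}\label{eps}
\varepsilon=\inf_{M\in\MM}\|Z(M)-Y^*\|_2\le2\inf_{M\in\MM}\|M_T-M_T^*\|_2 .
\end{equation}
The inequality follows from Doob's inequality. In the setting of \cite{B} the same
argument bounds $\varepsilon$ by a multiple of $\rho$. Theorem~\ref{high} gives,
with probability at least $1-\delta$,
\begin{align*}
0\le Y(M_n)-Y^*\le Y(\xi_n)-Y^*&\le(1+C\lambda)\varepsilon+CB\lambda\sqrt{d/n},\\
\sqrt{V(\xi_n)}&\le(C+1/\lambda)\varepsilon+CB\sqrt{d/n}.
\end{align*}
These bounds have the form of those in \cite[Theorem 2.2]{B}. The factor
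$\sqrt{|\log\rho|}$ and the condition on quadratic variations have disappeared, and
$\sqrt{d/n}$ takes the place of $K/\sqrt n$.

The result of \cite{B} also covers nonlinear classes. For these we record a simple
consequence of \cite{MP} and our stopping device. It needs no floor $\gamma$.

\begin{prop}\label{net}
Let $\zeta\le B$, let $\mathcal N$ be a finite set of continuous martingales, and
let $n\ge2$ and $d=1+\log(|\mathcal N|/\delta)\le n$. Let $M_n$ minimize the sample
mean of $Z(M)$ plus $A$ times its sample standard deviation over
$\{M^{[2B]}:M\in\mathcal N\}$. With probability at least $1-\delta$,
\[
Y(M_n)-Y^*+\sqrt{V(M_n)}\le C\min_{M\in\mathcal N}\|Z(M)-Y^*\|_2+CB\sqrt{d/n}.
\]
\end{prop}

One may take for $\mathcal N$ a net of any totally bounded class in the norm
$\|M_T\|_2$. For a $K$-dimensional ball this costs a factor $\log n$ in front of
$K$. Theorems~\ref{main} and~\ref{high} avoid that factor.

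\begin{rem}\label{counter}
A remainder is needed even for a fixed class. Let $I=[0,1]$ and $Z_t=t$, so that
$Y^*=1$ and $M^*=0$. Let $\tau_k$ be the exit time of a Brownian motion $W$ from
$(-1,2^{-k})$. Consider the class consisting of $N^\infty=0$ and
\[
N^k_t=2^{-k}W_{t\wedge\tau_k\wedge1/2},\qquad k\ge2,
\]
with the metric $\rho(k,l)=2^{-\min(k,l)}$ for $k\ne l$. We have
$\langle N^k-N^l\rangle_1\le\rho(k,l)^2$, and the covering numbers at radius $r$
are $O(\log(1/r))$. So \cite[Theorem 2.2]{B} applies and asserts that $V(M_n)=0$
with high probability.

However, $Z(N^k)=1-N^k_1$ has positive variance for every finite $k$. Almost surely
there is a $k$ such that all $n$ paths hit $2^{-k}$ before hitting $-1$ and before
time $1/2$. For this $k$ the sample mean is $1-4^{-k}<1$ and the sample variance is
zero. Hence $N^\infty$ is not a minimizer, and $V(M_n)>0$ almost surely, for every
$n\ge2$ and every penalty.
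\end{rem}

\subsection{A lower bound}
By an \emph{algorithm} we now mean any measurable, possibly randomized, rule that
returns a martingale $M_n$, not necessarily in $\MM$. It knows the probability
space and the basis. It sees the reward only along $n$ independent paths of the
driving Brownian motion, which it also observes.

\begin{thm}\label{lower}
Let $1\le K\le n$, $B>0$, $0\le v\le B^2$, $R\ge B\sqrt K$ and $I=\{0,2\}$. There
are bounded continuous Brownian martingales $M^1,\dots,M^K$, with bounded quadratic
variations, that have the following property. For every algorithm there are a
reward with $\zeta\le B$ and an $M\in\MM$ with $V(M)\le v$ such that
\[
\E[Y(M_n)]\ge Y(M)+c\Bigl(\sqrt{\frac{vK}{n}}+\frac{BK}{n}\Bigr).
\]
\end{thm}

Thus Corollary~\ref{rates}(i) is optimal up to the constant. For $v=0$ the rewards
in the proof vanish outside an event of probability $K/(2n)$, so that
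$\|\zeta\|_p\le B(K/n)^{1/p}$. Hence Corollary~\ref{rates}(ii) is optimal as well.

\section{Martingales via martingale representations}\label{repr}
Suppose that the filtration is generated by a Brownian motion $W$, and write
$M^*_t=\int_0^tH^*_s\,dW_s$. Take $M^k_t=\int_0^tH^k_s\,dW_s$, where the $H^k$ are
any predictable processes in $L^2(dt\otimes\P)$. For a diffusion $X$ one typically
has $H^k_s=\phi_k(s,X_s)$. The functions $\phi_k$ need be neither bounded nor
continuous. By \eqref{eps},
\[
\varepsilon\le\varepsilon_K:=2\inf_{|\psi|\le R}
\Bigl\|H^*-\sum_{k\le K}\psi_kH^k\Bigr\|_{L^2(dt\otimes\P)} .
\]
If $\zeta\le B$, Theorem~\ref{main} with $a=B$ gives
\[
\E\bigl[Y(M_n)-Y^*+V(M_n)/B\bigr]\le
C\bigl(\varepsilon_K+\varepsilon_K^2/B+BK/n\bigr).
\]
If $\varepsilon_K=O(K^{-s})$, the choice $K\asymp n^{1/(1+s)}$ makes both the bias
and the variance $O(n^{-s/(1+s)})$.

Now assume only $\E\zeta^2<\infty$. Let $K_n=o(n)$ and $\varepsilon_{K_n}\to0$.
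Choose $a_n\to\infty$ so slowly that $a_n\varepsilon_{K_n}\to0$ and
$a_n^2K_n/n\to0$. Then \eqref{oracle} yields
\[
\E[Y(M_n)]\to Y^*,\qquad\E[V(M_n)]\to0 .
\]
The corresponding statement in \cite[Section 3]{B} uses bounded integrands and
sieves of dimension $O(\sqrt n)$.

\section{Conclusion}\label{concl}
We have determined, up to absolute constants, the minimax rate for the bias of dual
upper bounds built from a finite-dimensional space of continuous martingales. The
rate is attained by a convex program.

Several questions remain. The sieve in Theorem~\ref{high} has exponential size, and
$d$ contains an additive $\log n$, which affects the rate only when
$K+\log(1/\delta)\ll\log n$. We do not know whether the floor $\gamma_n$ can be
removed there without paying the logarithmic factor of Proposition~\ref{net}. Our
lower bound concerns the bias only. Finally, the gradient of $u$ is the mean of a
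log-concave density, so \eqref{psihat} costs more than a linear program, and we have
not tested it numerically.

\section{Proofs of main results}\label{proofs}
The proofs use no uniform concentration over $\MM$. We first show that
\eqref{psihat} is stable under the deletion of one path, provided the loss is
truncated. Stopping the martingale realizes this truncation, which gives
Theorem~\ref{main}. For Theorem~\ref{high} we convert stability into a deviation
bound and use the permutations to avoid atypical paths.

\subsection{A leave-one-out inequality}
\begin{prop}\label{loo}
Let $f_1,\dots,f_n:\R^K\to[0,\infty)$ be convex and Lipschitz. Let $\hat\psi^{-i}$ be
the point \eqref{psihat} computed without $f_i$. Then
\[
\sum_{i=1}^n\bigl(f_i(\hat\psi^{-i})\wedge1\bigr)^2\le\min_{\psi}\Phi(\psi)+CK .
\]
\end{prop}

For linear regression, leave-one-out bounds of this type are due to Forster and
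Warmuth \cite{FW} and to Mourtada, Va\v skevi\v cius and Zhivotovskiy \cite{MVZ}.
Related stability bounds hold for bounded smooth exp-concave losses \cite{KL} and
for feasible convex constraints \cite{CC}. Part~2 below plays the role of the sum of
leverages in \cite{FW,MVZ} and of the count of support constraints in \cite{CC}.

\begin{proof}
Put $x=\hat\psi$ and $\Phi_i=\Phi-f_i^2$, and let $u_i$ be defined from $\Phi_i$ as
in \eqref{psihat}. Since $\Phi$ is strongly convex, the supremum defining
$\Leg\Phi(b)$ is attained at a unique point $\theta(b)=\nabla\Leg\Phi(b)$, which is
Lipschitz in $b$. Define
\[
\Lambda(b)=\Phi(x)+\Leg\Phi(b)-\langle b,x\rangle,\qquad J=\int e^{-\Lambda(b)}\,db,
\]
and define $\Lambda_i$ and $J_i$ in the same way from $\Phi_i$, with the same $x$.
The function $\Lambda$ is convex, grows quadratically, and attains its minimum $0$
at any $b_0\in\partial\Phi(x)$. Let $\E_\nu$ denote expectation under the log-concave
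density $e^{-\Lambda}/J$. Then $\E_\nu b=\nabla u(x)=0$.

\medskip\textit{Part 1: the spread of $\theta(b)$.}
Integration by parts gives $\E_\nu\nabla\Lambda=0$ and
$\E_\nu\langle\nabla\Lambda(b),b-b_0\rangle=K$. Since $\nabla\Lambda=\theta-x$ and
$\Lambda(b)\le\langle\nabla\Lambda(b),b-b_0\rangle$, we get
\[
\E_\nu\theta(b)=x,\qquad\E_\nu\Lambda\le K.
\]
By Jensen's inequality,
\begin{equation}\label{near}
\Phi(x)-\min\Phi=\Lambda(0)\le K .
\end{equation}
Put $z_j=f_j(\theta(b))-f_j(x)$. Jensen's inequality also gives $\E_\nu z_j\ge0$.
As $f_j$ is convex and nonnegative, for $0<t<1$ we have
\[
f_j\bigl((1-t)\theta+tx\bigr)^2\le(1-t)f_j(\theta)^2+tf_j(x)^2-t(1-t)z_j^2 .
\]
The point $\theta=\theta(b)$ minimizes $\Phi-\langle b,\cdot\rangle$. Comparing it
with $(1-t)\theta+tx$ gives $0\le t\Lambda(b)-t(1-t)\sum_jz_j^2$. Dividing by $t$ and
letting $t\to0$, we find that the numbers $\alpha_j=\E_\nu z_j^2$ satisfy
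\begin{equation}\label{alpha}
\sum_j\alpha_j\le K .
\end{equation}

\textit{Part 2: the loss of mass.}
We first show that
\begin{equation}\label{mono}
u(y)\ge u_i(y)+f_i(y)^2\qquad\text{for all }y\in\R^K .
\end{equation}
Let $g$ be a subgradient of $f_i^2$ at $y$. Then
$\Phi\ge\Phi_i+f_i(y)^2+\langle g,\cdot-y\rangle$, and so
\[
\langle b,y\rangle-\Leg\Phi(b)\ge f_i(y)^2+\langle b-g,y\rangle-\Leg\Phi_i(b-g).
\]
Exponentiating and integrating in $b$ proves \eqref{mono}. For $y=x$ it shows that
$\beta_i:=1-J_i/J\ge0$. We claim that
\begin{equation}\label{beta}
\sum_i\beta_i\le K .
\end{equation}
The proof works for any fixed $x$. Write $\Phi=\sum_{j=0}^nU_j$, with
$U_0=|\cdot|^2/R^2$ and $U_j=f_j^2$. Suppose first that the $U_j$ are smooth convex
functions. Put $H_j=\nabla^2U_j$, $H=\sum_jH_j$ and
\[
e_j(\theta)=U_j(x)-U_j(\theta)-\langle\nabla U_j(\theta),x-\theta\rangle\ge0 .
\]
By strong convexity, $\nabla\Phi$ and $\nabla\Phi_i$ are diffeomorphisms of $\R^K$.
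The substitutions $b=\nabla\Phi(\theta)$ and $b=\nabla\Phi_i(\theta)$ give
\[
J=\int e^{-\sum_je_j}\det H\,d\theta,\qquad
J_i=\int e^{-\sum_{j\ne i}e_j}\det(H-H_i)\,d\theta .
\]
Since $0\preceq H_i\preceq H$, we have $\det(H-H_i)\ge(1-\tr(H^{-1}H_i))\det H$.
Together with $e_i\ge0$, this yields
\[
J-J_i\le\int\tr(H^{-1}H_i)\,e^{-\sum_je_j}\det H\,d\theta .
\]
Now \eqref{beta} follows from $\sum_{i\ge1}\tr(H^{-1}H_i)\le K$.

In general, convolve $U_1,\dots,U_n$ with smooth probability kernels whose supports
shrink to $\{0\}$. The resulting functions are smooth, convex and nonnegative. They
converge locally uniformly and share a quadratic upper bound. Because of the term
$U_0$, for fixed $b$ the maximizers in the Legendre transforms stay bounded, so these
transforms converge pointwise. The quadratic bound provides an integrable Gaussian
majorant for $e^{-\Lambda}$ and $e^{-\Lambda_i}$. Hence $J$ and $J_i$ converge, and
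\eqref{beta} passes to the limit.

\medskip\textit{Part 3: comparison of densities.}
Put $\eta_i=\alpha_i+\beta_i$, so that $\sum_i\eta_i\le2K$. We shall prove that
\begin{equation}\label{single}
\bigl(f_i(\hat\psi^{-i})\wedge1\bigr)^2\le f_i(x)^2+C\eta_i .
\end{equation}
Summing over $i$ and using \eqref{near} then finishes the proof. We may assume that
$s_0:=f_i(x)\le1$ and that $\eta_i$ is below a small absolute constant. Otherwise
\eqref{single} is trivial.

Let $r=e^{\Lambda-\Lambda_i}$, so that $\E_\nu r=1-\beta_i$. Evaluating the supremum
in $\Leg\Phi_i(b)$ at $\theta(b)$ gives
$\Leg\Phi_i(b)\ge\Leg\Phi(b)+f_i(\theta(b))^2$. Therefore
\[
0\le r\le\bar r:=\exp\bigl(s_0^2-(s_0+z_i)^2\bigr)\le3 .
\]
The function $s\mapsto e^{s_0^2-s^2}$ has first derivative bounded by $3$ and second
derivative bounded by $6$. Thus $|\bar r-1|\le3|z_i|$ and
$\bar r\le1-2s_0z_i+3z_i^2$. Since $\E_\nu z_i\ge0$, it follows that
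$\E_\nu(\bar r-r)\le3\alpha_i+\beta_i$. Consequently
\begin{equation}\label{chi}
\E_\nu(r-1)^2\le2\cdot3\,\E_\nu(\bar r-r)+2\,\E_\nu(\bar r-1)^2\le36\eta_i .
\end{equation}

\textit{Part 4: the displacement of the minimizer.}
For all $h\in\R^K$,
\begin{equation}\label{uu}
\begin{split}
u(x+h)&=\Phi(x)+\log J+\log\E_\nu e^{\langle b,h\rangle},\\
u_i(x+h)&=\Phi_i(x)+\log J+\log\E_\nu\bigl[re^{\langle b,h\rangle}\bigr].
\end{split}
\end{equation}
Take $h=\hat\psi^{-i}-x$. If $h=0$ there is nothing to prove. Otherwise write
$\langle b,h\rangle=\sigma X$, where $\sigma>0$ and $X$ has mean zero and variance
one under $\nu$. The law of $X$ is log-concave. Let $t_0$ be the constant of
Lemma~\ref{borell} and put $\tau=\sigma\wedge t_0$.

By \eqref{uu}, the convex function $t\mapsto\E_\nu[re^{tX}]$ is minimal at $t=\sigma$.
Hence $\E_\nu[rXe^{\tau X}]\le0$. On the other hand,
\[
\E_\nu[Xe^{\tau X}]=\E_\nu[X(e^{\tau X}-1)]\ge\tau\E_\nu X_+^2\ge c\tau .
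\]
The last step uses $\E_\nu X_+=\frac12\E_\nu|X|\ge\frac12(\E_\nu X^4)^{-1/2}\ge c$. By
the Cauchy--Schwarz inequality, \eqref{chi} and Lemma~\ref{borell},
\[
c\tau\le\E_\nu[(1-r)Xe^{\tau X}]\le C\sqrt{\eta_i}.
\]
As $\eta_i$ is small, this forces $\tau<t_0$. So $\sigma=\tau\le C\sqrt{\eta_i}$, and
\begin{align*}
\E_\nu e^{\sigma X}&\le1+C\sigma^2\le1+C\eta_i,\\
\E_\nu[re^{\sigma X}]&\ge\E_\nu r+\sigma\E_\nu[(r-1)X]\ge1-C\eta_i\ge\tfrac12 .
\end{align*}
Finally, \eqref{mono} and \eqref{uu} give
\[
f_i(x+h)^2\le u(x+h)-u_i(x+h)
=f_i(x)^2+\log\frac{\E_\nu e^{\sigma X}}{\E_\nu[re^{\sigma X}]}
\le f_i(x)^2+C\eta_i .
\]
This proves \eqref{single}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Write $\bar Y(M)$ and $\bar V(M)$ for the mean and variance of $\bar Z(M)$. Since
$0\in I$, we always have $\bar Z(M)\ge-a$.

\begin{lem}\label{stop}
For every continuous martingale $M$,
\begin{equation}\label{cap}
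\bar Z(M^{[a]})\le G_a(M)\wedge9a .
\end{equation}
If $y=\bar Y(M)\le a$ and $\bar V=\bar V(M)<\infty$, then
\begin{equation}\label{G}
\E(D(M)-2a)_+^2\le4\bar V,\qquad\E G_a(M)\le y+\frac{2\bar V}{a},\qquad
\E(G_a(M)-y)^2\le25\bar V .
\end{equation}
\end{lem}

\begin{proof}
By continuity $M^{[a]}\ge-8a$, so $\bar Z(M^{[a]})\le9a$. If $D(M)<8a$, then
$M^{[a]}=M$. If $D(M)\ge8a$, then $G_a(M)\ge-a+10a=9a$. This proves \eqref{cap}.

Since $T\in I$, we have $-M_T\le\bar Z(M)+a$, and hence
$(-M_T-2a)_+\le|\bar Z(M)-y|$. Doob's inequality for the submartingale $(-M_t-2a)_+$
gives the first bound in \eqref{G}. The second follows from $(s-a)_+\le s^2/(4a)$,
and the third from the triangle inequality.
\end{proof}

Let $f_{n+1}$ come from a new path. By \eqref{cap}, on that path
\[
0\le\bar Z(M_n)+2a\le11a\bigl(f_{n+1}(\hat\psi)\wedge1\bigr).
\]
Apply Proposition~\ref{loo} to $f_1,\dots,f_{n+1}$ and take expectations. By
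exchangeability, for every $M\in\MM$,
\begin{equation}\label{second}
\E\bigl[(\bar Y(M_n)+2a)^2+\bar V(M_n)\bigr]\le\E(G_a(M)+2a)^2+Ca^2K/n .
\end{equation}
The term $|\psi|^2/R^2\le1$ has been absorbed in the remainder.

Fix $M\in\MM$ with $V(M)<\infty$. Then $\bar V=\bar V(M)$ is finite. Put
$y=\bar Y(M)$, and suppose first that $y\le a$. With $w=y+2a\in[a,3a]$ we have
\begin{align*}
(\bar Y(M_n)+2a)^2&\ge w^2+2w(\bar Y(M_n)-y),\\
\E(G_a(M)+2a)^2&\le w^2+4w\bar V/a+25\bar V,
\end{align*}
where the second line uses \eqref{G}. Inserting these bounds in \eqref{second} and
dividing by $2w$ gives
\begin{equation}\label{clipped}
\E\Bigl[\bar Y(M_n)+\frac{\bar V(M_n)}{6a}\Bigr]\le y+\frac{15\bar V}{a}+\frac{CaK}{n}.
\end{equation}
If $y>a$, use \eqref{second} with the zero martingale. Since $|G_a(0)|\le a$, the
same computation with $w=3a$ bounds the left side of \eqref{clipped} by $a+CaK/n$. So
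\eqref{clipped} holds in this case too.

It remains to undo the clipping. Let $\Delta=(\zeta-a)_+$. For every martingale $N$
we have $|Z(N)-\bar Z(N)|\le\Delta$. Hence $|Y(N)-\bar Y(N)|\le\E\Delta$, and each of
$V(N)$, $\bar V(N)$ is at most twice the other plus $2\E\Delta^2$. Both $a\E\Delta$
and $\E\Delta^2$ are at most $\E[\zeta^21_{\{\zeta>a\}}]$. So \eqref{clipped} implies
\eqref{oracle}. \qed

\subsection{Proofs of Theorem~\ref{high} and Proposition~\ref{net}}
\textit{Part 1: selection.}

\begin{lem}\label{select}
There is an absolute constant $A$ with the following property. Let $\Xi$ be a fixed
finite family with $\log(8|\Xi|/\delta)\le30d$ and $Z(\xi)\in[-a_\xi,9a_\xi]$. Let
$n\ge2$ and $\lambda\ge\sqrt{d/n}$. With probability at least $1-\delta/2$, the
minimizer $\xi_n$ of \eqref{crit} satisfies
\[
Y(\xi_n)+\lambda\sqrt{V(\xi_n)}\le\min_{\xi\in\Xi}
\Bigl\{Y(\xi)+2A\lambda\sqrt{V(\xi)}+2A^2\lambda a_\xi\sqrt{d/n}\Bigr\}.
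\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{MP} with $x=30d$ and take a union bound. There is an absolute
$A_0$ such that, with probability at least $1-\delta/2$, for all $\xi\in\Xi$,
\begin{align*}
\Bigl|\frac1n\sum_jZ^{(j)}(\xi)-Y(\xi)\Bigr|&\le
A_0\lambda\bigl(\sqrt{V(\xi)}+a_\xi\sqrt{d/n}\bigr),\\
\bigl|\sqrt{V_n(\xi)}-\sqrt{V(\xi)}\bigr|&\le A_0a_\xi\sqrt{d/n}.
\end{align*}
With $A=A_0+1$, the value $Q_n(\xi)$ then lies between
$Y(\xi)+\lambda\sqrt{V(\xi)}$ and the expression in braces.
\end{proof}

\textit{Part 2: from stability to a deviation bound.}
We use the forward and reverse martingale argument of Aden-Ali, Cherapanamjeri,
Shetty and Zhivotovskiy \cite{ACSZ}, adapted to keep the constant one in front of the
mean. For a fixed $\mu\in[0,1]$ put
\[
q_\kappa(s)=2\mu(s-\mu)+\kappa(s-\mu)^2 .
\]
Note that $q_1(s)=s^2-\mu^2$ and that $q_{1/2}$ is increasing on $[0,\infty)$.

\begin{lem}\label{seq}
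Let $f,f_1,\dots,f_{2m}$ be i.i.d.\ nonnegative convex Lipschitz functions. Suppose
that $|\psi^\circ|\le R$ and $f(\psi^\circ)\le1$ a.s. Let $\hat\psi_t$ be computed from
$f_1,\dots,f_t$, and let $\E_f$ denote expectation over $f$ only. For $x>0$, with
probability at least $1-3e^{-x}$ there is a $t\in\{m,\dots,2m-1\}$ such that
\[
\E_f\,q_{1/2}\bigl(f(\hat\psi_t)\wedge1\bigr)\le
\E_f\,q_{5/4}\bigl(f(\psi^\circ)\bigr)+C(K+x)/m .
\]
\end{lem}

\begin{proof}
For $s\in[0,1]$ and $0\le\kappa\le2$ we have $|q_\kappa(s)|\le4|s-\mu|$. Also
$e^z\le1+z+z^2$ for $|z|\le1$. So every random variable $X\in[0,1]$ satisfies
\begin{equation}\label{mgf}
\log\E e^{\pm hq_\kappa(X)}\le\pm h\,\E q_{\kappa\pm1/4}(X),\qquad0\le h\le1/64 .
\end{equation}
Put $X_t=f_t(\hat\psi_{t-1})\wedge1$. Sums over $t$ run from $m+1$ to $2m$. Each of
\eqref{s1}--\eqref{s3} below holds with probability at least $1-e^{-x}$, by
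\eqref{mgf} and Markov's inequality for the corresponding product of exponentials.

Conditioning on $f_1,\dots,f_{t-1}$ gives
\begin{equation}\label{s1}
\sum_t\E_f\,q_{1/2}\bigl(f(\hat\psi_{t-1})\wedge1\bigr)\le\sum_tq_{3/4}(X_t)+64x .
\end{equation}
Let $\mathcal G_t$ be generated by the symmetric functions of $f_1,\dots,f_t$ together
with $f_{t+1},\dots,f_{2m}$. These $\sigma$-algebras decrease in $t$, and $X_t$ is
$\mathcal G_{t-1}$-measurable. Conditioning in reverse time gives
\begin{equation}\label{s2}
\sum_tq_{3/4}(X_t)\le\sum_t\E[q_1(X_t)\mid\mathcal G_t]+64x .
\end{equation}
By exchangeability and Proposition~\ref{loo},
\[
\E[q_1(X_t)\mid\mathcal G_t]\le\frac1t\sum_{j\le t}q_1(f_j(\psi^\circ))+\frac{CK}{t}.
\]
The sum of the right sides over $t$ is at most
$\sum_{j\le2m}\omega_jq_1(f_j(\psi^\circ))+CK$, with deterministic weights
$\omega_j\in[0,1]$ of total mass $m$. Finally, \eqref{mgf} with $h=\omega_j/64$ gives
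\begin{equation}\label{s3}
\sum_{j\le2m}\omega_jq_1(f_j(\psi^\circ))\le m\,\E_f\,q_{5/4}(f(\psi^\circ))+64x .
\end{equation}
Combine these bounds and take the smallest term on the left of \eqref{s1}.
\end{proof}

\textit{Part 3: choice of the level.}
The sieve of Theorem~\ref{high} satisfies the assumptions of Lemma~\ref{select}, by
\eqref{cap} and the bound $|\Xi|\le9n^3e^{18d}$. Fix $M=M(\psi^\circ)\in\MM$ with finite
variance, and put
\[
y=Y(M),\qquad V=V(M),\qquad S=\sqrt V+B\sqrt{d/n}.
\]
It suffices to show that, with probability at least $1-\delta/2$, some $\xi\in\Xi$
satisfies
\begin{equation}\label{goal}
Y(\xi)+2A\lambda\sqrt{V(\xi)}+2A^2\lambda a_\xi\sqrt{d/n}\le y+C\lambda S .
\end{equation}
Indeed, we then apply Lemma~\ref{select} conditionally on $\Xi$, with $M$ chosen
beforehand to attain the infimum in the theorem up to $B\lambda\sqrt{d/n}$.

We have $y\ge-B$. If $y>B$ or $\lambda S>B/32$, the trivial pair $(0,B)$ satisfies
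\eqref{goal}. So assume $y\le B$ and $\lambda S\le B/32$. Then $d/n\le1/32$ and
$B/n\le S/\lambda\le nB$. We can therefore choose $\gamma\in\Gamma$ with
\[
w:=y-\gamma\in[S/\lambda,\,2S/\lambda].
\]
The scale $a=B\vee|\gamma|$ satisfies $w/2\le a\le B+w$, and $\bar Z=Z$. In
particular $a^2\ge BS/(2\lambda)$, and so
\begin{equation}\label{sizes}
a\sqrt{d/n}\le3S,\qquad V/a^2\le2\lambda S/B\le1/16 .
\end{equation}
Let $f$ be given by \eqref{fj} with these $a$ and $\gamma$, and write $G=G_a(M)$. Call
a path \emph{atypical} if $f(\psi^\circ)>1$. By \eqref{G}, this has probability
\[
p\le\P(G-y>8a)\le V/a^2\le1/16 .
\]

\textit{Part 4: avoiding atypical paths.}
The following sampling step is in the spirit of Clarkson and Shor \cite{CS}. Put
$m=\lfloor(n/8)\wedge(d/p)\rfloor\ge1$, so that $d/m\le16d/n+2p$. Let $k$ be the number
of atypical paths among the first $n$. Since $\E e^k\le e^{2np}$, with probability at
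least $1-e^{-d}$ we have $k\le2np+d\le n/2$. In that case a uniform permutation has no
atypical path among its first $2m$ entries with probability
\[
\prod_{i=0}^{k-1}\Bigl(1-\frac{2m}{n-i}\Bigr)\ge e^{-8mk/n}\ge e^{-17d}.
\]
So one of our permutations has this property, except with probability
$\exp(-e^d)\le e^{-d}$. Take the first such permutation.

Condition on all permutations and on which paths are atypical. The first $2m$ paths of
the chosen permutation are then i.i.d.\ with the law of a path conditioned to be
typical. Apply Lemma~\ref{seq} to this law, with $x=d$ and $\mu=w/(11a)$. Multiply its
conclusion by $1-p$. On atypical paths we have $q_{1/2}(f(\hat\psi_t)\wedge1)\le1$ and
$q_{5/4}(f(\psi^\circ))\ge0$. We conclude that, for some $t$ and under the original law
of $f$,
\begin{equation}\label{orig}
\E_f\,q_{1/2}\bigl(f(\hat\psi_t)\wedge1\bigr)\le
\E_f\,q_{5/4}\bigl(f(\psi^\circ)\bigr)+C(p+d/n).
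\end{equation}
The total probability of failure is at most $5e^{-d}\le5\delta/n\le\delta/2$, because
$n\ge32$.

\medskip\textit{Part 5: conclusion.}
Let $\xi=(M(\hat\psi_t)^{[a]},\gamma)\in\Xi$. By \eqref{cap},
$0\le Z(\xi)-\gamma\le11a(f(\hat\psi_t)\wedge1)$. Multiply \eqref{orig} by $121a^2$, and
use the monotonicity of $q_{1/2}$ together with \eqref{sizes}. This gives
\[
2w\bigl(Y(\xi)-y\bigr)+\tfrac12V(\xi)\le
2w\,\E(G\vee\gamma-y)+\tfrac54\E(G\vee\gamma-y)^2+CS^2 .
\]
Since $\gamma\le y$, \eqref{G} gives $\E(G\vee\gamma-y)^2\le25V$. Since $G\ge Z(M)$,
\[
\E(\gamma-G)_+\le\E(y-Z(M)-w)_+\le V/(4w).
\]
Hence $2w\,\E(G\vee\gamma-y)\le4wV/a+V/2\le9V$. Dividing by $2w$, we obtain
\[
Y(\xi)-y+\frac{V(\xi)}{4w}\le\frac{CS^2}{w}\le C\lambda S .
\]
Finally,
\[
2A\lambda\sqrt{V(\xi)}\le\frac{V(\xi)}{4w}+4A^2\lambda^2w
\le\frac{V(\xi)}{4w}+8A^2\lambda S .
\]
Together with \eqref{sizes}, this proves \eqref{goal} and Theorem~\ref{high}. \qed

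\begin{proof}[Proof of Proposition~\ref{net}]
Let $a=2B$. Let $M\in\mathcal N$ attain the minimum, and call its value $\varepsilon$.
If $\varepsilon>B$, the claim is trivial because $Z(M_n)\in[-a,9a]$. Otherwise
$Y(M)\le a$, and \eqref{G} gives $\P(D(M)\ge8a)\le V(M)/(9a^2)$. Outside this event
$M^{[a]}=M$, and on it $|Z(M^{[a]})-Y(M)|\le10a$. Thus
$\E(Z(M^{[a]})-Y(M))^2\le13V(M)$, and so $\|Z(M^{[a]})-Y^*\|_2\le5\varepsilon$. Now
apply Lemma~\ref{select} with $\lambda=1$, $a_\xi=a$ and the inactive floor
$\gamma=-B$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}
We reduce the problem to $L^1$ regression and use the classical method of random
signs. Let $U$ be a uniform variable on $[0,1]$ that is a function of $W_1$. Let
$\phi_t=0$ for $t\le1$. For $t\in[1,2]$, let $\phi_t$ be $W_t-W_1$ stopped on leaving
$(-1,1)$. The variable $\chi=\phi_2$ is centered and independent of $U$. It satisfies
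$|\chi|\le1$, and $\beta=\E|\chi|>0$ is an absolute constant.

For disjoint intervals $A_1,\dots,A_K\subset[0,1]$ take $M^k=1_{\{U\in A_k\}}\phi$. The
rewards are $Z_0=0$ and $Z_2=g(U)\chi$. For every martingale $M$,
\[
Y(M)=\E(Z_2-M_2)_+=\tfrac12\E|g(U)\chi-M_2| .
\]
The data consist of the Brownian paths and the values $g(U^{(j)})$. For a random sign
$e$ and real numbers $s,y$, the triangle inequality gives
\begin{equation}\label{sign}
\E|es-y|\ge|s|\,(1-|\E e|).
\end{equation}
We give one construction for each of the two terms, and use the one whose term is
larger. In each we draw $g$ at random. A bound for the average over $g$ then holds for
at least one realization.

\medskip\textit{The term $BK/n$.}
Let each $A_k$ have length $1/(2n)$, and let $g=B\sum_ke_k1_{A_k}$ with independent
symmetric signs $e_k$. The martingale $M=B\sum_ke_kM^k\in\MM$ has $Z(M)=0$, so
$Y(M)=V(M)=0$. With probability at least $1/2$, no $U^{(j)}$ falls in $A_k$. In that
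case $e_k$ is still symmetric given the data. By \eqref{sign},
\[
\E[Y(M_n)]\ge\frac12\cdot\frac{K}{2n}\cdot\frac12\,B\beta=\frac{\beta BK}{8n}.
\]

\textit{The term $\sqrt{vK/n}$.}
Let each $A_k$ have length $1/K$, and put $\eta=\frac13\sqrt{K/n}$. Split each $A_k$
into equal cells of length at most $\eta/(4n)$. Draw independent symmetric signs
$\theta_k$. Given these, attach independent signs to the cells, with mean
$\eta\theta_k$ for the cells of $A_k$. On each cell let $g$ equal $\sqrt v$ times its
sign. The martingale $M=\sqrt v\sum_k\theta_kM^k\in\MM$ has $Z(M)\in[0,2\sqrt v]$, so
$V(M)\le v$. The average of $Y(M)$ over the signs is $\frac12\beta\sqrt v\,(1-\eta)$.

Let $\bar\theta_k$ be the conditional mean of $\theta_k$ given the data. Then
$\E|\bar\theta_k|$ is the total variation distance between the laws of the data under
$\theta_k=1$ and under $\theta_k=-1$. On average at most $n/K$ cells of $A_k$ are
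visited, and each contributes $\eta\log\frac{1+\eta}{1-\eta}\le3\eta^2$ to the
Kullback--Leibler divergence. The divergence is therefore at most $1/3$, and Pinsker's
inequality gives $\E|\bar\theta_k|\le1/2$.

The visited cells have total length at most $\eta/4$. The sign of an unvisited cell of
$A_k$ has conditional mean $\eta\bar\theta_k$. By \eqref{sign},
\[
\E[Y(M_n)]\ge\tfrac12\beta\sqrt v\,(1-\eta/4-\eta/2).
\]
Thus the average of $Y(M_n)-Y(M)$ is at least
$\beta\sqrt v\,\eta/8=\frac{\beta}{24}\sqrt{vK/n}$. \qed

\appendix
\section{Appendix}
The first lemma is a standard consequence of the results of Borell \cite{Bo}.

\begin{lem}\label{borell}
A nonzero linear functional of a random vector with a log-concave density has a
log-concave density. There is an absolute $t_0>0$ such that every real random variable
$X$ with a log-concave density, mean zero and variance one satisfies
$\E e^{4t_0|X|}\le2$.
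\end{lem}

The second combines Bennett's inequality with a bound of Maurer and Pontil
\cite[Theorems 3 and 10]{MP}.

\begin{lem}\label{MP}
Let $n\ge2$, and let $X_1,\dots,X_n$ be i.i.d.\ in $[0,1]$ with variance $s^2$ and
unbiased sample variance $V_n$. For $x>0$, with probability at least $1-4e^{-x}$,
\[
\Bigl|\frac1n\sum_jX_j-\E X_1\Bigr|\le s\sqrt{\frac{2x}{n}}+\frac{x}{3n},
\qquad\bigl|\sqrt{V_n}-s\bigr|\le\sqrt{\frac{2x}{n-1}} .
\]
\end{lem}

\end{document}
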